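\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\fn}{\mathfrak{N}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\ts}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\tq}{\widetilde q}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{On finite presentation of Nichols algebras of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the defining ideal of a Nichols algebra of diagonal type is finitely generated. For a connected braiding of rank at least two given by roots of unity, this happens exactly when the Nichols algebra is finite dimensional, with the possible exception of three explicit types. For braidings with rational entries, the question is algorithmically undecidable.
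\end{abstract}

\maketitle

\section{Introduction}
The Nichols algebra $\fn(V)=T(V)/\fI(V)$ of a braided vector space $V$ first appeared in \cite{Ni}. Rosso \cite{Ro} showed that positive parts of quantum groups are of this form. The ideal $\fI(V)$ is the kernel of the quantum symmetrizers \cite{Ro,Sc}, but this description does not say which relations are needed to generate it. Andruskiewitsch \cite{And} raised the problems of finding minimal sets of relations and of deciding when $\fI(V)$ is finitely generated.

For braidings of diagonal type with a finite root system, classified by Heckenberger \cite{H3}, Angiono proved that $\fI(V)$ is finitely generated and gave explicit generators \cite{An1,An2}. Much less is known when the root system is infinite. Fang \cite{F1} proposed to look for relations among the invariants of the full twist in the braid group. He later proved that such invariants generate $\fI(V)$, and deduced a sufficient condition for finite generation \cite{F2}. Heckenberger and Zheng \cite{HZ} determined when $\fI(V)=0$, related this to Diophantine equations, and counted the relations of minimal degree. There are only finitely many minimal degrees, so their count does not tell whether new relations keep appearing.

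The aim of this paper is to answer the finite generation question for braidings of diagonal type. There are two results.

The first one (Theorem \ref{thmA}) concerns roots of unity, the case arising from finite abelian groups. \emph{If the braiding is connected of rank at least two, then $\fI(V)$ is finitely generated if and only if $\fn(V)$ is finite dimensional.} Thus Heckenberger's list also classifies the finitely presented Nichols algebras. We have to exclude three Weyl equivalence classes (up to complex conjugation), two of rank two and one of rank three. We do not know whether these three algebras are finitely presented.

The second one (Theorem \ref{thmB}) shows that no effective criterion exists beyond roots of unity. \emph{No algorithm decides whether the Nichols algebra of a matrix of positive rational numbers is finitely presented, or even whether it has any relation.}

The second result rests on the braid group identities of \cite{DKKT,F1}, with a count of fixed vectors as in \cite{HZ}. For the first one, we follow the space of minimal relations through the reflections of the Weyl groupoid, and produce relations in two ways. We show that the appropriate power of the root vector of a Cartan root is never a redundant relation. For finite root systems these relations occur in \cite{An2}, and our argument uses an analogue of the distinguished pre-Nichols algebra of \cite{An3}. An infinite Weyl groupoid may, however, have no Cartan root. We then carry a single relation along an infinite sequence of reflections and show that its degree is unbounded. As only finitely many braidings occur along the way, one of them has infinitely many relations.

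Section 2 fixes notations and states the main theorems. Section 3 contains two lemmas on braid groups, from which Theorem \ref{thmB} is deduced in Section 4. Reflections of relations are studied in Section 5 and Cartan roots in Section 6. Theorem \ref{thmA} is proved in Section 7 for rank two and in Section 8 in general.

\section{Recollections on Nichols algebras}
We work over $\mc$, and $0\in\mn$. The letters $\w$ and $\iota$ denote arbitrary primitive roots of unity of order $3$ and $4$. Our general reference is \cite{HS}.

\subsection{Minimal relations}\label{s:rel}
The braid group $\fb_d$, with generators $\s_1,\dots,\s_{d-1}$, acts on $V^{\ts d}$. We have $\fI(V)=\bigoplus_{d\geq2}\ker S_d$, where $S_d\in\mc[\fb_d]$ is the quantum symmetrizer. The space of minimal relations is
$$R(V)=\fI(V)/(V\fI(V)+\fI(V)V)\cong\Tor_2^{\fn(V)}(\mc,\mc).$$
For $\dim V<\infty$, the ideal $\fI(V)$ is finitely generated if and only if $\dim R(V)<\infty$. This is the case when $\dim\fn(V)<\infty$.

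\subsection{Diagonal type}\label{s:diag}
Let $\chi$ be a bicharacter on $\mz^n$. We put $q_\mu=\chi(\mu,\mu)$ and $\tq_{\mu\nu}=\chi(\mu,\nu)\chi(\nu,\mu)$. To a basis $\Pi$ of $\mz^n$ we attach the space $V_\Pi$ with basis $(x_\alpha)_{\alpha\in\Pi}$ and braiding $x_\alpha\ts x_\beta\mapsto\chi(\alpha,\beta)x_\beta\ts x_\alpha$. Then $\fn_\Pi=\fn(V_\Pi)$ and $R_\Pi=R(V_\Pi)$ are $\mz^n$-graded by $\deg x_\alpha=\alpha$. We call $\mu$ a \emph{relation degree} of $\Pi$ if $(R_\Pi)_\mu\neq0$. The space attached to the standard basis $(\alpha_i)$ is denoted by $V$. Its braiding matrix is $q_{ij}=\chi(\alpha_i,\alpha_j)$ and its rank is $n$.

The \emph{diagram} of $\Pi$ has vertices $\alpha\in\Pi$ with labels $q_\alpha$, and edges with labels $\tq_{\alpha\beta}$. An edge with label $1$ is regarded as absent. We write $(p_1,e_{12},p_2)$ and $(p_1,p_2,p_3;e_{12},e_{13},e_{23})$ for diagrams with vertex labels $p_i$ and edge labels $e_{ij}$.

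Braidings with the same diagram differ by a cocycle twist, so the graded dimension of $R_\Pi$ depends only on the diagram. For $J\subset\Pi$, the minimal relations of the subdiagram $J$ form the part of $R_\Pi$ with degrees in $\mn J$.

\subsection{Reflections}\label{s:refl}
In this subsection all labels are roots of unity. Fix $\alpha\in\Pi$ and put $x=x_\alpha$. Let $P\subset\fn_\Pi$ be the span of the braided commutators $u_{\beta,m}=(\ad x)^m(x_\beta)$, for $\beta\neq\alpha$ and $m\geq0$. Let $K$ be the subalgebra generated by $P$. We use the following four facts from \cite{H1,AHS,H4,HS}.

\medskip\noindent
\textbf{(F1)} We have $\fn_\Pi=K\sharp\fn(\mc x)$ and $K=\fn(P)$. Here $P$ is a Yetter--Drinfel'd module over $\fn(\mc x)\sharp\mc[\mz^n]$, for the adjoint action and the coaction
\begin{equation}\label{coaction}
u_{\beta,m}\mapsto\sum_{k=0}^m\binom{m}{k}_{q_\alpha}\prod_{l=k}^{m-1}(1-q_\alpha^l\tq_{\alpha\beta})\;x^{m-k}g_{k\alpha+\beta}\ts u_{\beta,k},
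\end{equation}
where $g_\mu$ is the group element corresponding to $\mu$.

\medskip
Suppose that $q_\alpha$ has order $N=N_\alpha\geq2$. Let $c_{\alpha\beta}$ be the least $c\geq0$ with $q_\alpha^c\tq_{\alpha\beta}=1$ if there is one, and $N-1$ otherwise. The \emph{reflection} of $\Pi$ at $\alpha$ is the basis $\Pi'$ formed by $-\alpha$ and the vectors $\beta+c_{\alpha\beta}\alpha$. Reflecting $\Pi'$ at $-\alpha$ gives back $\Pi$, and reflections preserve connectedness. With $c=c_{\alpha\beta}$ and $c'=c_{\alpha\gamma}$, the labels change by
\begin{equation}\label{labels}
q_\beta\mapsto q_\beta\,\tq_{\alpha\beta}^{\,c}\,q_\alpha^{c^2},\qquad
\tq_{\alpha\beta}\mapsto\tq_{\alpha\beta}^{\,-1}q_\alpha^{-2c},\qquad
\tq_{\beta\gamma}\mapsto\tq_{\beta\gamma}\,\tq_{\alpha\beta}^{\,c'}\,\tq_{\alpha\gamma}^{\,c}\,q_\alpha^{2cc'}.
\end{equation}

\noindent
\textbf{(F2)} As a graded algebra, $\fn_{\Pi'}\cong K\sharp\,\mc[y]/(y^N)$, with $\deg y=-\alpha$.

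\medskip
The bases obtained from the standard one by successive reflections are called \emph{chambers}, and their elements \emph{real roots}. The diagrams of the chambers are said to be \emph{Weyl equivalent}. There are finitely many such diagrams, since all labels lie in one finite group. Assume now that no real root has label $1$.

\medskip\noindent
\textbf{(F3)} In each chamber, the coordinates of a real root are all $\geq0$ or all $\leq0$. The reflection at $\alpha$ changes the signs of $\pm\alpha$ only. The algebra $\fn(V)$ is finite dimensional if and only if there are finitely many chambers.

\medskip\noindent
\textbf{(F4)} Let $U_\Pi=\fn_\Pi\ts\mc[\mz^{2n}]\ts\fn_\Pi^-$ be the quantum double of the bosonization of $\fn_\Pi$. Let $\Pi,\Pi_0$ be chambers and let $\alpha\in\Pi_0$ be positive for $\Pi$. A composition of Lusztig isomorphisms gives a degree preserving algebra isomorphism $U_\Pi\to U_{\Pi_0}$ such that $x_\alpha$ lies in the image of $\fn_\Pi$ (see \cite[Section 6]{H4}).

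\medskip
A real root $\alpha$ is a \emph{Cartan root} if $\tq_{\alpha\mu}^{\,N_\alpha}=1$ for all $\mu\in\mz^n$.

\subsection{Small ranks}\label{s:tables}
The diagrams with finite root system are listed, one Weyl equivalence class per row, in \cite[Table 1]{H2} for rank two and in \cite[Table 2]{H2} for connected diagrams of rank three. For connected diagrams whose labels are roots of unity, the tables show the following.

\medskip\noindent
\textbf{(T1)} Row 7 of Table 1 consists of the diagrams $(\w,-\w,-1)$. Row 8 consists of diagrams of the forms $(\w,\iota,\w^2)$, $(\w,\iota\w^2,-1)$ and $(\iota,\iota\w,-1)$. In every other row, a vertex whose label has the largest order among the vertex labels of the row is a Cartan root.

\medskip\noindent
\textbf{(T2)} If all vertex labels in a row of Table 1 have order $\leq4$, its diagrams are among the following ones. We call them \emph{allowed}, together with the diagrams without an edge.
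$$\begin{array}{c|l||c|l}
\text{vertices}&\text{edge}&\text{vertices}&\text{edge}\\\hline
-1,\,-1&\text{of order }2,3,4&\iota,\,-1&-\iota,\ -1,\ \iota\w^{\pm1}\\
\w,\,-1&\w^2,\ -\w,\ \pm\iota\w^2&\iota,\,\iota&-\iota\\
\w,\,\w&\w^2&\iota,\,-\iota&\pm\iota\\
\w,\,\w^2&\w,\ \w^2,\ \pm\iota&\w,\,\iota&\text{none}
\end{array}$$

\noindent
\textbf{(T3)} If all vertex labels in a row of Table 2 have order $\leq4$, so do all its edge labels.

\subsection{Main theorems}\label{s:main}
\begin{definition}
A diagram is called exceptional if it is Weyl equivalent to one of
$$E_1=(\w,-\w,\w),\qquad E_2=(\w,-1,\w),\qquad E_3=(-1,\w,\w^2;-\w,-\w^2,1).$$
\end{definition}
These diagrams have Cartan matrices of affine type and no Cartan root. The first two are rows 2 and 4 of Cuntz's list of affine diagrams \cite{Cu}.

\begin{theorem}\label{thmA}
Let $V$ be of diagonal type and of rank at least $2$. Suppose that its diagram is connected and not exceptional, and that all labels are roots of unity. Then $\fI(V)$ is finitely generated if and only if $\fn(V)$ is finite dimensional.
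\end{theorem}

\begin{theorem}\label{thmB}
From a polynomial $F\in\mz[t_1,\dots,t_r]$ one can compute a space $V_F$ of diagonal type, whose braiding matrix has positive rational entries, such that:
\begin{enumerate}
\item $\fI(V_F)=0$ if and only if $F$ has no zero in $\mn^r$;
\item $\fI(V_F)$ is finitely generated if and only if $F$ has finitely many zeros in $\mn^r$.
\end{enumerate}
Moreover, there is an integer $n$ such that neither $\fI(V)=0$ nor the finite generation of $\fI(V)$ is decidable for $n\times n$ braiding matrices with positive rational entries.
\end{theorem}

\section{Relations and braid groups}\label{s:braid}
In this section $V$ is any braided vector space. Put $\tau=\s_{d-1}\cdots\s_1\in\fb_d$ and let $\theta_d$ be the full twist. We recall from \cite[Section 4]{F1} that
$$\theta_d=\tau^d=(\s_{d-1}\tau)^{d-1},\qquad S_d=S_{d-1}T_d,$$
where $T_d=1+\s_{d-1}+\s_{d-1}\s_{d-2}+\cdots+\tau$. In the diagonal case, $\theta_d$ acts in degree $\mu=(m_1,\dots,m_n)$ by the scalar
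$$Q(\mu)=\prod_iq_{ii}^{m_i(m_i-1)}\prod_{i<j}(q_{ij}q_{ji})^{m_im_j}.$$
The first lemma is a form of the generation theorem of \cite{F2}. We include a short proof.

\begin{lemma}\label{twist}
In the diagonal case, every relation degree $\mu$ satisfies $Q(\mu)=1$.
\end{lemma}
\begin{proof}
The antipode $S$ of $T(V)$ acts on $V^{\ts d}$ as $(-1)^d$ times the half twist, so $S^2=\theta_d$. It preserves $\fI(V)$ and $V\fI(V)+\fI(V)V$. Let $r\in\fI(V)$ be homogeneous. Every term of $\Delta(r)-r\ts1-1\ts r$ has one factor in $\fI(V)$ and the other of positive degree. The antipode axiom then gives $S(r)=-r$ in $R(V)$. Hence $S^2=1$ on $R(V)$.
\end{proof}

\begin{lemma}\label{null}
On any finite dimensional $\fb_d$-module,
$$\dim\ker S_d\geq\dim\ker(1-\s_{d-1}\tau)-\dim\ker(1-\tau).$$
\end{lemma}
\begin{proof}
From $\s_i\tau=\tau\s_{i+1}$ for $i\leq d-2$ we get $T_d\tau=\tau+\s_{d-1}\tau(T_d-\tau)$. This is the identity
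$$T_d(1-\tau)=(1-\s_{d-1}\tau)(T_d-\tau)$$
underlying the factorization in \cite{DKKT}. The nullity of the right side is at least that of $1-\s_{d-1}\tau$. The nullity of the left side is at most the sum of those of $T_d$ and $1-\tau$. Finally, $\ker T_d\subset\ker S_d$.
\end{proof}

\section{Diophantine equations and defining ideals}
This section contains the proof of Theorem \ref{thmB}.

\subsection{Construction of the braiding}
Introduce one new variable for each monomial dividing a monomial of $F$. The equation $F=0$ becomes a system $\Sigma$ of equations of degree $\leq2$ in variables $t_1,\dots,t_s$. Its solutions in $\mn^s$ are in bijection with the zeros of $F$ in $\mn^r$.

Let $n=2s+4$, and name the coordinates $m_1,\dots,m_n$ of $\mz^n$ as $t_i,t_i'$ $(1\leq i\leq s)$ and $u_1,\dots,u_4$. Consider the following polynomials:
\begin{enumerate}
\item[(a)] $u_a(u_a-1)$, for $1\leq a\leq4$;
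\item[(b)] $(y-y')z$, where $(y,y')$ is a pair $(u_a,u_b)$ or $(t_i,t_i')$, and $z$ is any coordinate other than $y$ and $y'$;
\item[(c)] $t_i(t_i-1-t_i'+u_1)$ and $t_i'(t_i'-1-t_i+u_1)$;
\item[(d)] the polynomials of $\Sigma$, with the monomials $t_it_j$, $t_i$, $1$ replaced by $t_it_j'$, $t_iu_1$, $u_1u_2$.
\end{enumerate}
Each of them has the form $f=\sum_ia_{ii}^fm_i(m_i-1)+\sum_{i<j}a_{ij}^fm_im_j$ with $a_{ij}^f\in\mz$. Choose distinct primes $p_f$ and define $V_F$ by
$$q_{ij}=\prod_fp_f^{a_{ij}^f}\quad(i\leq j),\qquad q_{ij}=1\quad(i>j).$$
Then $Q(\mu)=\prod_fp_f^{f(\mu)}$, so $Q(\mu)=1$ if and only if all these polynomials vanish at $\mu$. Let $Z$ be the set of $\mu\in\mn^n$ with $Q(\mu)=1$ and $|\mu|=\sum m_i\geq2$.

\begin{lemma}\label{Z}
The set $Z$ consists of the points with $u_1=\dots=u_4=1$ and $t=t'$ a solution of $\Sigma$.
\end{lemma}
\begin{proof}
These points lie in $Z$. Conversely, let $\mu\in Z$. If $u_a\neq u_b$, then (a) and (b) give $|\mu|=1$. If $t_i\neq t_i'$, all other coordinates vanish by (b), and (c) again gives $|\mu|=1$. So $t=t'$ and the $u_a$ are equal. If they are $0$, then (c) gives $\mu=0$. Hence they are $1$, and (d) says that $t$ solves $\Sigma$.
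\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
By Lemma \ref{twist}, all relation degrees lie in $Z$. This gives the ``if'' parts of (1) and (2).

Let $\mu\in Z$ and $d=|\mu|$, and let $D$ be the number of words of degree $\mu$. Each of the four letters corresponding to the $u_a$ occurs exactly once in such a word. Up to scalars, $\tau$ rotates a word and $\s_{d-1}\tau$ rotates its first $d-1$ letters. Their orbits on words therefore have lengths exactly $d$ and $d-1$. Since $\theta_d=1$ in degree $\mu$, each orbit carries a line of fixed vectors. Lemma \ref{null} gives
\begin{equation}\label{count}
\dim\fI(V_F)_\mu\geq\frac D{d-1}-\frac Dd=\frac D{d(d-1)}.
\end{equation}
This proves (1).

Suppose that $\fI(V_F)$ is generated by homogeneous elements of length $\leq L$. We may take their degrees in $Z$, so each of them involves all four special letters. Then $\fI(V_F)_\mu$ lies in the span of the words in which these letters are at distance less than $L$ from each other. The number of such words is at most
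$$\frac{(2L)^3D}{(d-1)(d-2)(d-3)}.$$
Comparison with \eqref{count} bounds $d$, so $Z$ is finite. This proves (2).

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is an integer polynomial $F(a,t)$ such that the set of $a\in\mn$ for which $F(a,\cdot)$ has a zero in natural numbers is not computable. Add a variable on which $F$ does not depend, so that each zero set is empty or infinite. The systems $\Sigma$ for the polynomials $F(a,\cdot)$ can be written with the same variables. The spaces $V_{F(a,\cdot)}$ then have the same rank, and the last assertion follows from (1) and (2). \qed

\section{Relations and reflections}\label{s:transport}
From now on all labels are roots of unity. We keep the notations of Section \ref{s:refl}.

\subsection{Reduction to the coinvariants}
Fix $\alpha\in\Pi$. The \emph{height} of $\mu=\sum_{\beta\in\Pi}m_\beta\beta$ is $\sum_{\beta\neq\alpha}m_\beta$. Put $H=R(P)=\Tor_2^K(\mc,\mc)$.

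\begin{lemma}\label{spectral}
\begin{enumerate}
\item $H$ is a graded $\fn(\mc x)$-module, and the part of $R_\Pi$ of height $\geq2$ is $H/xH$.
\item If $q_\alpha\neq1$, then $H$ is also a graded $\mc[y]/(y^N)$-module, and the part of $R_{\Pi'}$ of height $\geq2$ is $H/yH$. The parts of $R_\Pi$ and $R_{\Pi'}$ of height $\leq1$ are finite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F1) and (F2), both algebras have the form $K\sharp A$. They are free over the normal subalgebra $K$, with quotient $A$. So there is a graded spectral sequence \cite[XVI.6]{CE}
$$\Tor^A_i(\mc,\Tor^K_j(\mc,\mc))\Longrightarrow\Tor^{K\sharp A}_{i+j}(\mc,\mc).$$
The rows $j=0$ and $j=1$ are concentrated in heights $0$ and $1$, and the others in heights $\geq2$. The statements on height $\geq2$ follow. If $q_\alpha\neq1$, then $A$ and $\Tor_1^K(\mc,\mc)=P$ are finite dimensional, which gives the last one.
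\end{proof}

\subsection{Vertices with label 1}
\begin{proposition}\label{one}
If $V$ has diagram $(1,t,q)$ with $t\neq1$, then $\dim R(V)=\infty$.
\end{proposition}
\begin{proof}
We may assume $q_{12}=1$ and $q_{21}=t$. Take $\alpha=\alpha_1$, so that $\fn(\mc x)=\mc[x]$. The part $H_m$ of height $m$ of $H$ is graded by the degree in $x$. By Lemma \ref{spectral}, it suffices to find $m$ such that the graded components of $H_m$ have unbounded dimension.

The elements $u_k=(\ad x)^k(x_{\alpha_2})$ form a basis of $P$. For $u(s)=\sum_ku_ks^k/k!$, formula \eqref{coaction} shows that the braiding of $P$ is
$$u(s)\ts u(s')\mapsto q\,u((1-t)s+ts')\ts u(s).$$
Identify $P^{\ts m}$ with $\Sym(\mc^m)$ by $u(s_1)\ts\cdots\ts u(s_m)=\exp(s)$. Then $\s_i$ acts as $q$ times the operator induced by the Burau matrix
$$(s_i,s_{i+1})\mapsto((1-t)s_i+ts_{i+1},s_i).$$
These matrices fix $w=(1,\dots,1)$ and the linear form $\sum t^is_i$. Let $W$ be the kernel of this form. Each braid has the same characteristic polynomial on $W$ as on $\mc^m/\mc w$.

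Modulo $w$, the Burau matrix of $\tau$ is $s\mapsto t(s_2,\dots,s_m,s_1)$. That of $\s_{m-1}\tau$ sends $(s_1,\dots,s_{m-1},0)$ to $t(s_2,\dots,s_{m-1},ts_1,0)$. So on $W$, the eigenvalues of $\tau$ are the $m$-th roots of $t^m$ other than $t$, and those of $\s_{m-1}\tau$ are the $(m-1)$-th roots of $t^m$. They are simple. In particular $\theta_m$ acts on $\Sym^kW\subset P^{\ts m}$ by $t^{km}q^{m(m-1)}=Q(k,m)$.

Let $m\geq3$ and $Q(k,m)=1$. On $W$, the matrices of $\tau^j$ for $0<j<m$ and of $(\s_{m-1}\tau)^j$ for $0<j<m-1$ have finite order and are not scalar. Their traces on $\Sym^kW$ are thus $O(k^{m-3})$. Averaging traces over the two cyclic groups, we obtain from Lemma \ref{null}
\begin{equation}\label{burau}
\dim\ker(S_m|_{\Sym^kW})\geq\frac{k^{m-2}}{m!}+O(k^{m-3}).
\end{equation}
This applies to all $k$ when $t^m=q^m=1$, so $H\neq0$. Let $m\geq2$ be minimal with $H_m\neq0$. Then $H_m=\ker S_m$. By Lemmas \ref{spectral} and \ref{twist}, $Q(k,m)=1$ for some $k$, hence for infinitely many $k$. If $m\geq3$, we conclude by \eqref{burau}.

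If $m=2$ and $t\neq-1$, then $\mc^2=\mc w\oplus W$. The space $H_2$ is the sum of the $\mc[w]\ts\Sym^kW$ with $q(-t)^k=-1$. There is one such $k$, hence infinitely many, and we are done.

If $m=2$ and $t=-1$, the Burau matrix is unipotent and nontrivial, so $H_2$ has dimension $1$ in each degree. Thus $H_2\ts P+P\ts H_2$ has dimension at most $2(k+1)$ in degree $k$. In this case $q=-1$, so $Q(j,3)=1$ for even $j$. Also $\mc^3=\mc w\oplus W$. Summing \eqref{burau} over the even $j\leq k$, we see that the dimension of $\ker S_3$ in degree $k$ grows quadratically. So the components of $H_3$ are unbounded.
\end{proof}

\subsection{Transport of relations}
\begin{proposition}\label{transport}
Let $\Pi'$ be the reflection of $\Pi$ at $\alpha$.
\begin{enumerate}
\item $R_\Pi$ is finite dimensional if and only if $R_{\Pi'}$ is.
\item Let $\sum m_\beta\beta$ be a relation degree of $\Pi$ of height $\geq2$. Then $\Pi'$ has a relation degree whose coordinates in $\Pi'$ are $m_\beta'=m_\beta$ for $\beta\neq\alpha$, and
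$$m_\alpha'\geq\sum_{\beta\neq\alpha}c_{\alpha\beta}m_\beta-m_\alpha-(N_\alpha-1).$$
\end{enumerate}
\end{proposition}
\begin{proof}
As $x^N=y^N=0$, each of $H/xH$ and $H/yH$ is finite dimensional exactly when $H$ is. With Lemma \ref{spectral}, this proves (1).

If $\mu$ is the degree in (2), then $H_\mu\neq0$. If $H/yH$ vanished in the degrees $\mu+a\alpha$ for all $0\leq a\leq N-1$, we would have $H_\mu\subset y^NH=0$. So one of these is a relation degree of $\Pi'$. Its coordinate on $-\alpha$ is $\sum c_{\alpha\beta}m_\beta-m_\alpha-a$.
\end{proof}

\begin{definition}
A diagram is called admissible if it is connected, of rank at least $2$, and its space of minimal relations is finite dimensional.
\end{definition}

\begin{corollary}\label{bounded}
Let $V$ be admissible. Then no real root has label $1$, and every connected subdiagram of rank $\geq2$ of a chamber is admissible. The coordinates of the relation degrees of a chamber are bounded independently of the chamber.
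\end{corollary}
\begin{proof}
Admissibility passes to connected subdiagrams of rank $\geq2$ by Section \ref{s:diag}. So by Proposition \ref{one}, an admissible diagram has no vertex with label $1$. All its reflections are therefore defined, and they are admissible by Proposition \ref{transport}. The bound exists because only finitely many diagrams occur.
\end{proof}

We will contradict this bound by transporting one of the relation degrees $N_\alpha\alpha$, $\alpha\in\Pi$, which come from the relations $x_\alpha^{N_\alpha}=0$.

\section{Cartan roots}\label{s:cartan}
In this section we assume that no real root has label $1$.

\subsection{Powers of root vectors}
\begin{proposition}\label{power}
If a Cartan root $\alpha$ is positive for a chamber $\Pi$, then $N_\alpha\alpha$ is a relation degree of $\Pi$.
\end{proposition}
\begin{proof}
Choose a chamber $\Pi_0$ containing $\alpha$, and let $x,N,P,K$ refer to $\alpha\in\Pi_0$. We first construct an extension of $U_{\Pi_0}$ in which $x^N\neq0$.

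In $T(V_{\Pi_0})$, the elements $u_{\beta,m}$ span a Yetter--Drinfel'd module over $\mc[x]\sharp\mc[\mz^n]$, with coaction \eqref{coaction}. As $\alpha$ is a Cartan root, $q_\alpha^{c_{\alpha\beta}}\tq_{\alpha\beta}=1$ for all $\beta\neq\alpha$. So the $u_{\beta,m}$ with $m>c_{\alpha\beta}$ span a Yetter--Drinfel'd submodule. The quotient is $P$ as a braided vector space, and its Nichols algebra is $K$. Bosonization therefore gives a graded Hopf quotient $\widetilde\fn=K\sharp\mc[x]$ of $T(V_{\Pi_0})$.

The element $z=x^N$ is primitive, and $\ad z=(\ad x)^N$ kills $P$. Hence $z$ commutes up to scalars with the generators of $\widetilde\fn$, and $\widetilde\fn/(z)=\fn_{\Pi_0}$. Form the quantum double $\widetilde U=\widetilde\fn\ts\mc[\mz^{2n}]\ts\fn^-_{\Pi_0}$. Being primitive of length $\geq2$, the element $z$ commutes with $\fn^-_{\Pi_0}$. It follows that $\widetilde U_\mu z=z\widetilde U_\mu$ for all $\mu$, and $\widetilde U/z\widetilde U=U_{\Pi_0}$. Left multiplication by $z$ is injective. The counit $\varepsilon$ vanishes on $\widetilde U_\mu$ for $\mu\neq0$.

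Embed $\fn_\Pi$ in $U_{\Pi_0}$ by (F4). Lifting its generators gives a graded algebra map $\varphi:T(V_\Pi)\to\widetilde U$ with $\varphi(\fI(V_\Pi))\subset z\widetilde U$. Define a linear form $\lambda$ on $\fI(V_\Pi)$ by $\lambda(r)=\varepsilon(u)$ when $\varphi(r)=zu$. As the generators have nonzero degrees, $\lambda$ vanishes on $V_\Pi\fI(V_\Pi)+\fI(V_\Pi)V_\Pi$.

By (F4), some $e\in T(V_\Pi)_\alpha$ maps to $x\in U_{\Pi_0}$. Then $e^N\in\fI(V_\Pi)$, and $\varphi(e)=x+zu$ with $u$ of degree $(1-N)\alpha\neq0$. Each term of $(x+zu)^N$ other than $x^N=z$ equals $z$ times a nonempty product of homogeneous elements of nonzero degree. Hence $\lambda(e^N)=1$, and $e^N$ is nonzero in $R_\Pi$.
\end{proof}

\subsection{The number of Cartan roots}
\begin{lemma}\label{many}
Suppose that $V$ is connected and that the set of Cartan roots is finite and nonempty. Then there are finitely many chambers.
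\end{lemma}
\begin{proof}
Let $\Gamma$ be the group of automorphisms of $\mz^n$ which preserve $\mu\mapsto q_\mu$ and permute the chambers. Chambers with the same diagram are conjugate under $\Gamma$. Let $\alpha$ be a Cartan root. Its stabilizer $\Gamma_0$ has finite index in $\Gamma$, so it has finitely many orbits on chambers and on real roots.

Let $\Pi$ be a chamber containing $\alpha$. By \eqref{labels}, the reflection at $\alpha$ does not change the diagram. It is thus given by an element $s\in\Gamma$ of the form $s(\mu)=\mu-\alpha^\vee(\mu)\alpha$, with $\alpha^\vee(\alpha)=2$. There is only one element of this form in $\Gamma$. Indeed, the product of two different ones would produce infinitely many real roots $\beta+k\alpha$ with $k$ of each sign, against (F3). So $\Gamma_0$ commutes with $s$ and fixes $\alpha^\vee$. Consequently:
\begin{enumerate}
\item[(i)] $\alpha^\vee$ is bounded on real roots;
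\item[(ii)] the number of real roots having different signs for $\Pi_1$ and $s\Pi_1$ is bounded independently of the chamber $\Pi_1$.
\end{enumerate}

We claim that the set $\Psi$ of real roots $\beta$ with $\alpha^\vee(\beta)\neq0$ is finite. Suppose not. The map $s$ permutes the $\Pi$-positive real roots other than $\alpha$ and changes the sign of $\alpha^\vee$. So infinitely many of them satisfy $\alpha^\vee(\beta)<0$. Let $\xi$ be a real linear form positive on $\Pi$, and put $\xi_t=\xi+t\alpha^\vee$, where $t>0$ is such that $\xi_t$ vanishes on no real root. Let $X_t$ be the set of $\Pi$-positive real roots on which $\xi_t<0$. It is finite by (i), and its cardinality tends to infinity with $t$.

Reflecting at a vertex where $\xi_t<0$ decreases by one the number of positive real roots where $\xi_t<0$. So there is a chamber $\Pi_t$ on which $\xi_t>0$. For $\beta\in X_t$ we have $\xi_t(\beta)<0$ and
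$$\xi_t(s\beta)=\xi(\beta)-(\xi(\alpha)+t)\alpha^\vee(\beta)>0.$$
Hence $\beta$ has different signs for $\Pi_t$ and $s\Pi_t$. This contradicts (ii) and proves the claim.

Next, $\Psi$ spans $\mathbb{Q}^n$. Let $\beta_0,\dots,\beta_k$ be a shortest path in the diagram from $\Pi\cap\Psi$ to a given vertex $\beta_k\notin\Psi$. Put $\gamma_0=\beta_0$. Reflecting successively at $\gamma_0,\gamma_1,\dots$ produces real roots $\gamma_j=\beta_j+c_j\gamma_{j-1}$ with $c_j>0$. They all lie in $\Psi$, so $\beta_k$ is in the span of $\Psi$.

Thus $\Gamma_0$ acts faithfully on the finite set $\Psi$. It is finite, and so is the set of chambers.
\end{proof}

\begin{corollary}\label{nocartan}
If $V$ is admissible and $\dim\fn(V)=\infty$, then $V$ has no Cartan root.
\end{corollary}
\begin{proof}
By Proposition \ref{power} there are finitely many Cartan roots. By Lemma \ref{many} and (F3) there is none.
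\end{proof}

\section{The rank two case}\label{s:two}
In this section $V$ is admissible of rank $2$ and $\dim\fn(V)=\infty$. We show that $V$ is exceptional.

\subsection{The sequence of labels}
The chambers are $\Pi_k=\{-\beta_{k-1},\beta_k\}$ for $k\in\mz$, where $\Pi_{k+1}$ is the reflection of $\Pi_k$ at $\beta_k$. Let $(q_{k-1},r_k,q_k)$ be the diagram of $\Pi_k$, and let $N_k\geq2$ be the order of $q_k$. By Corollary \ref{nocartan},
\begin{equation}\label{nc}
r_k^{N_k}\neq1,\qquad r_k^{N_{k-1}}\neq1.
\end{equation}
Therefore $\beta_{k+1}+\beta_{k-1}=(N_k-1)\beta_k$, and \eqref{labels} reads
\begin{equation}\label{rec}
r_kr_{k+1}=q_k^2,\qquad q_{k+1}=q_{k-1}q_kr_k^{N_k-1},\qquad q_{k-1}=q_{k+1}q_kr_{k+1}^{N_k-1}.
\end{equation}

Put $G(j,k)=\det(\beta_j,\beta_k)$, normalized by $G(j,j+1)=1$. As there are infinitely many chambers, the roots $\beta_k$ with $k>j$ are positive for $\Pi_{j+1}$ and different from $-\beta_j$. So $G(j,k)>0$ for $k>j$. In particular, the sequence $(N_k)$ contains none of
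\begin{equation}\label{forbidden}
(2,2),\quad(2,3,2),\quad(3,2,3),\quad(3,2,4,2),\quad(3,3,2,4)
\end{equation}
or their reversals, since each would give a zero of $G$.

\begin{lemma}\label{three}
If three consecutive $N_k$ are equal to $3$, then $N_k=3$ and $r_k^3=-1$ for all $k$. This happens exactly when $V$ is exceptional.
\end{lemma}
\begin{proof}
Let $N_{-1}=N_0=N_1=3$. By \eqref{rec} and \eqref{nc}, $r_0^3=r_1^3=-1$ and $q_2=q_0q_1r_1^2=q_{-1}$. By induction in both directions, $(q_k)$ has period $3$ and all $r_k^3=-1$. Two consecutive vertex labels are then equal, so some diagram is $(\w,r,\w)$. The next label $\w^2r^2$ has order $3$ exactly when $r=-\w$ or $r=-1$. Conversely, these two diagrams give three consecutive orders $3$.
\end{proof}

The next lemma also holds after shifting or reversing the indices.

\begin{lemma}\label{arith}
Suppose that $N_0=2$, and put $A=N_{-1}$, $B=N_1$.
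\begin{enumerate}
\item If $A=3$, then either $N_{-2}\geq10$ and $B\geq15$, or $(N_{-2},B,N_2)=(12,8,12)$.
\item If $N_2=2$, then $B\geq6$.
\item If $A=4$, then $B\geq5$ and $N_{-2}\neq4$. If moreover $N_{-2}=3$, then $9$ divides $N_{-3}$.
\item Some $N_k$ is at least $9$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{forbidden}, $A,B\geq3$. With $a=q_{-1}$ and $b=q_1$, formulas \eqref{rec} and \eqref{nc} give
$$r_0=-b/a,\qquad r_{-1}=-a^3/b,\qquad(-b)^A\neq1,\qquad(-a)^B\neq1,$$
$$q_{-2}=-a^2(-b)^{A-1},\qquad q_2=-b^2(-a)^{B-1}.$$

(1) Here $6\nmid B$, $q_{-2}=-a^2b^2$ and $(-b)^{N_{-2}}\neq1$. Suppose first that $4\nmid B$. Then $N_{-2}$ is even and divisible by the part of $B$ prime to $6$. So the $3$-part of $B$ does not divide $N_{-2}$. This forces $B=3B'$ and $N_{-2}=2B'$, with $B'$ prime to $6$. By \eqref{forbidden}, $B'\geq5$.

If $4\mid B$, then $3\nmid B$ and $N_{-2}\geq3B/4$. The value $B=4$ gives $N_{-2}=3$, excluded by \eqref{forbidden}. For $B=8$, both $q_{-2}$ and $q_2=ab^2$ have order $12$. Otherwise $B\geq16$.

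(2) Here $b^2=(-a)^{1-B}$. The value $B=3$ is excluded by \eqref{forbidden}. So is $B=4$, which gives $A=3$. If $B=5$, then $A\in\{5,10,20\}$, and $(-b)^A\neq1$ gives $A=5$ and $b=a^{-2}$. Then $r_{-1}=-1$ and $N_{-2}=10$, against \eqref{nc}.

(3) Here $4\nmid B$, and $B\neq3$ by (1). As $q_{-2}=-b^3$, we have $N_{-2}\neq4$. If $N_{-2}=3$, then $B=18$. So $9$ divides the order of $r_{-1}$, and hence that of $q_{-3}=q_{-1}q_{-2}r_{-1}^2$.

(4) By (1) and symmetry, we may assume $4\leq A\leq B\leq8$. If $A=4$, then $4\nmid B$ and $-b^3\neq1$, so $B\in\{5,7\}$ and $N_{-2}=2B$. If $A=B\geq5$, then $A$ is odd, and one of $q_{-2}=-a^2/b$ and $q_2=-b^2/a$ has order $2A$. For $(A,B)=(5,6),(5,7),(6,7),(6,8),(7,8)$ we find $N_{-2}=30,70,21,24,28$. For $(A,B)=(5,8)$ we find $N_2=20$.
\end{proof}

\subsection{An unbounded sequence of degrees}
Shift the indices so that $N_0$ is maximal. Define integers $M_k$ by
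$$M_0=0,\qquad M_1=N_0,\qquad M_{k+1}+M_{k-1}=(N_k-1)(M_k-1)\quad(k\geq1).$$

\begin{lemma}\label{growth}
If $V$ is not exceptional, then $M_k\geq2$ for all $k\geq1$, and $(M_k)$ is unbounded.
\end{lemma}
\begin{proof}
Call $N_k$ the order of the index $k$. Delete the indices of order $2$, and the indices of order $3$ adjacent to them. By Lemma \ref{arith}(1), the maximal deleted blocks have orders $(2)$, $(3,2)$ or $(2,3)$. Let $u,v$ be the values of $M$ just before and after a block. The recursion gives the value $u+v+1$ on a block $(2)$, and the values $u+v+3$, $u+2v+4$ on a block $(3,2)$. It is thus enough to treat the remaining indices.

Consider a remaining index $k\geq1$, of order $N$ and value $m$. Let $m_-,m_+$ be the values at the neighbouring remaining indices. By the above, $M_{k\pm1}=m_\pm+j_\pm m+\gamma_\pm$, where $(j_\pm,\gamma_\pm)$ is one of $(0,0)$, $(1,1)$, $(1,3)$, $(2,4)$. With $J=j_++j_-$, the recursion becomes
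$$\Delta:=m_+-2m+m_-=(N-3-J)(m-1)-2-J-\gamma_+-\gamma_-.$$

Call the index \emph{small} if $N=3$, or if $N=4$ and it is adjacent to a block. By Lemma \ref{arith}(1,2), $\Delta=-2$ in the first case and $\Delta=-4$ in the second. Call the other remaining indices \emph{big}. For a big index with $m\geq5$,
$$\Delta\geq m-7.$$
Indeed, if it is adjacent to a block of length two, Lemma \ref{arith}(1) gives $N-3-J\geq3$, so $\Delta\geq3m-17$. Otherwise $J=\gamma_++\gamma_-\leq2$, and Lemma \ref{arith}(2) gives $N-3-J\geq1$.

By Lemmas \ref{three} and \ref{arith}(3), a run of consecutive small indices has length at most two and contains at most one index of order $4$.

We now follow the pair $(m,d)$, where $d=m-m_-$. Passing an index adds $\Delta$ to $d$, and then adds the new $d$ to $m$.

Suppose that some $N_k$ equals $2$. By Lemma \ref{arith}(4,1), $N_0\geq9$, and $N_0\geq12$ if there is a block of length two. So at the first remaining index after $0$ we have $m=d\geq8$. Starting from $m,d\geq8$, a run of small indices keeps the increments positive and does not decrease $m+d$. After the next big index, the increment is therefore at least $m+d-7>d$. We conclude by induction.

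Suppose that no $N_k$ equals $2$. Then big indices satisfy $\Delta\geq m-3$, and we start from $m=d=N_0\geq4$. The values do not decrease along the first run, and after the first big index we have $m\geq9$, $d\geq3$. From such a pair, the values along a run stay at least $m$, and the increment drops by at most $4$. After the next big index it is at least $d+2$. We conclude by induction again.
\end{proof}

\begin{proposition}\label{ranktwo}
If $V$ is admissible of rank $2$ and $\dim\fn(V)=\infty$, then $V$ is exceptional.
\end{proposition}
\begin{proof}
Suppose not. We construct relation degrees $-m_k\beta_{k-1}+m_{k-1}\beta_k$ of $\Pi_k$ with $m_k\geq M_k$, starting from $m_0=0$ and $m_1=N_0$. As $m_k\geq M_k\geq2$, Proposition \ref{transport} gives the next one, with
$$m_{k+1}=(N_k-1)(m_k-1)-m_{k-1}+e_k,\qquad e_k\geq0.$$
Solving the recursion, $m_{k+1}=M_{k+1}+\sum_{j=1}^ke_jG(j,k+1)\geq M_{k+1}$. So $(m_k)$ is unbounded, against Corollary \ref{bounded}.
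\end{proof}

\section{The general case}
We first treat two situations in rank three, and then finish the proof of Theorem \ref{thmA}.

\subsection{Rank three}
\begin{lemma}\label{noE}
An admissible diagram of rank $\geq3$ has no exceptional subdiagram of rank $2$.
\end{lemma}
\begin{proof}
Suppose that it has one. We may assume that the rank is $3$. Reflect alternately at the two vertices of the subdiagram, with the notations of Section \ref{s:two}. By Lemma \ref{three}, $N_k=3$ and $r_k^3=-1$. Let $d_k\in\{0,1,2\}$ be the integer $c_{\beta_k\gamma}$, where $\gamma$ is the third vertex of the current chamber. The sequence $(d_k)$ is periodic.

By connectedness, it has no two consecutive zeros. Suppose that $d_k=1$. By \eqref{labels}, the reflection at $\beta_k$ multiplies the label of the opposite edge by $q_k^2r_k$. Before or after the reflection, this label is not a cube root of unity. So $d_{k-1}=2$ or $d_{k+1}=2$. It follows that $(d_k)$ has mean at least $1$ and is not constantly $1$.

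We can therefore choose $j$ such that the sums $\sum_{i=j}^k(d_i-1)$, $k\geq j$, are all $\geq0$, and infinitely many are positive. Start in $\Pi_j$ with the relation degree $N_\gamma\gamma$, so that $m_{j-1}=m_j=0$. Its third coordinate $N_\gamma\geq2$ is preserved by transport, and Proposition \ref{transport} gives
$$m_{k+1}-2m_k+m_{k-1}\geq2(d_k-1).$$
Hence $(m_k)$ is unbounded, against Corollary \ref{bounded}.
\end{proof}

\begin{lemma}\label{rankthree}
Let $V$ be admissible of rank $3$ and without Cartan roots. Suppose that in every chamber the vertex labels have order $\leq4$ and the subdiagrams of rank $2$ are allowed. If one of these subdiagrams is in row 7 or 8, then the diagram of $V$ is $E_3$.
\end{lemma}
\begin{proof}
We write $\rho_i$ for the reflection at the $i$-th vertex. All computations use \eqref{labels} and (T2).

\emph{Step 1: row 8 does not occur.} Otherwise some diagram is $(\w,\w^2,p;\iota,a,b)$. By connectedness, $p$ does not have order $4$.

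If $p$ has order $3$, we may assume $p=\w^2$. Then $b\in\{1,\w\}$, and $a=\pm\iota$ since the third vertex is not a Cartan root. After $\rho_2$, the first and third vertices have labels $-1$ and $\w^2$. The edge between them is $\pm\iota$ if $b=1$, and $\pm\w$ if $b=\w$. Only $\w$ is allowed, and it makes the third vertex a Cartan root. So $p=-1$.

Suppose that $a\in\{1,\w^2,-\w\}$. Then $\rho_1$ gives $(\w,-1,-1;-\iota\w^2,a,b')$, where $b'$ is $b$, $\iota\w^2b$, $-\w b$ respectively. We have $b\in\{1,\w,-\w^2,\pm\iota\w\}$, and $b'$ has order $\leq4$. This leaves the following connected cases, listed with the subdiagram on the first two vertices after $\rho_3$:
$$\begin{array}{c|c}
(a,b')&\text{subdiagram after }\rho_3\\\hline
(1,\w)&(\w,-\iota\w^2,\w)\\
(\w^2,\iota)&(-1,\w,\iota)\\
(\w^2,1)&(-1,-\iota\w^2,-1)\\
(\w^2,-1)&(-1,\iota\w,-1)\\
(-\w,1)&(\w^2,-\iota\w^2,-1)
\end{array}$$
None of them is allowed.

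Hence $a=\pm\iota\w^2$, and by symmetry $b=\pm\iota\w$. Now $\rho_3$ gives $(p_1,p_2,-1;r,p_1\w,p_2\w^2)$ with $p_1,p_2,r$ of order $4$. By (T2), $r=p_1^{-1}$ or $r=p_2^{-1}$, and by symmetry we may assume the first. After $\rho_1$, the last two vertices form the diagram $(p_2,p_2,-1)$, which is not allowed.

\emph{Step 2: two diagrams remain.} By Step 1, a vertex of order $4$ would be a Cartan root, so there is none. There is no edge of order $4$ either, since $(-1,\iota,-1)$ reflects to a diagram with such a vertex. So a vertex with label $p$ of order $3$, not being a Cartan root, is joined by an edge $-p$ to a vertex with label $-1$.

Consider a diagram $(-1,\w,p;-\w,a,b)$, which exists by hypothesis. If $b=\w^2$, then $\rho_2$ changes $a$ into $-a$ and nothing else.

Suppose that $p$ has order $3$. Then $a=-p$. As $(-1,p,p)$ is not allowed, $b\neq\w^2$. By symmetry $b\neq p^2$, so $b=1$. Now $\rho_1$ gives $(-1,\w^2,p^2;-\w^2,-p^2,p\w)$, and the same argument yields $p\w=1$. This is $E_3$, which is unchanged by all reflections up to the order of the vertices.

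Suppose that $p=-1$. If $a$ had order $3$, the third vertex would be a Cartan root after $\rho_1$. If $a=1$, then $\rho_1$ shows that $b$ is allowed both for $\w,-1$ and for $\w^2,-1$. This gives $b=1$, against connectedness. So $a=-1$ in every diagram of this shape, and $\rho_2$ excludes $b=\w^2$. The case $b=1$ is reduced to the case just excluded by $\rho_1$. We are left with
$$(-1,\w,-1;-\w,-1,-\w).$$

\emph{Step 3: this diagram is not admissible.} Reflections preserve it up to replacing $\w$ by $\w^2$. For a relation degree $(m_1,m_2,m_3)$, put $v=(m_1-2,m_2-3,m_3-2)$. Transporting $(0,3,0)$ by $\rho_1$ and then $\rho_3$ gives a degree with $v\in\mn^3\setminus\{0\}$. For such a degree, transport by $\rho_1,\rho_2,\rho_3$ increases the corresponding coordinate by at least
$$v_2+v_3-2v_1,\qquad2v_1+2v_3-2v_2,\qquad v_1+v_2-2v_3$$
respectively. The sum of these numbers with weights $4,3,4$ is $2(v_1+v_2+v_3)>0$. So one of them is positive, and the process can be repeated indefinitely. This contradicts Corollary \ref{bounded}.
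\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
A finite dimensional Nichols algebra is finitely presented. Conversely, let $V$ be admissible with $\dim\fn(V)=\infty$. We must show that $V$ is exceptional. By Proposition \ref{ranktwo}, we may assume that its rank is at least $3$.

By Lemma \ref{noE} and Proposition \ref{ranktwo}, every subdiagram of rank $2$ of every chamber is in Table 1 of \cite{H2}. Let $\alpha$ be a real root with $N_\alpha$ maximal, and let $\Pi$ be a chamber containing it. By Corollary \ref{nocartan}, there is $\beta\in\Pi$ with $\tq_{\alpha\beta}^{\,N_\alpha}\neq1$. By (T1), the subdiagram $\{\alpha,\beta\}$ is in row 7 or 8. Hence all real roots have labels of order $\leq4$, all subdiagrams of rank $2$ are allowed, and some chamber has an edge of order $6$ or $12$.

Consider a connected subdiagram of rank $3$ containing such an edge. Its Nichols algebra is infinite dimensional by (T3). It is admissible, so it has no Cartan root by Corollary \ref{nocartan}. By Lemma \ref{rankthree}, it is $E_3$. This settles the case of rank $3$.

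If the rank is at least $4$, a further vertex is adjacent to this copy of $E_3$. Together with one of the two edges it forms a connected subdiagram, which is again $E_3$. So it is adjacent to the vertex with label $-1$. It then forms a copy of $E_3$ with each of the two edges, and its label is both $\w$ and $\w^2$. This contradiction ends the proof. \qed

\subsection{An application to finite groups}
\begin{corollary}
Let $V$ be a finite dimensional Yetter--Drinfel'd module over a finite group $G$ such that $\fn(V)$ is finitely presented. Let $A\subset G$ be an abelian subgroup and $V_A=\bigoplus_{g\in A}V_g$. Then each connected component of rank $\geq2$ of $V_A$ is exceptional or has a finite dimensional Nichols algebra. The first case cannot occur unless $6$ divides $|A|$.
\end{corollary}
\begin{proof}
The space $V_A$ is of diagonal type, and its labels are $|A|$-th roots of unity. The tensors with a factor of degree outside $A$ span a $\fb_d$-stable complement of $V_A^{\ts d}$ in $V^{\ts d}$. So the projection $T(V)\to T(V_A)$ maps $\fI(V)$ onto $\fI(V_A)$, which is therefore finitely generated. Now apply Theorem \ref{thmA} to each component. The labels of an exceptional diagram generate the sixth roots of unity.
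\end{proof}

\bigskip
\begin{center}
List of notations\\[2pt]
\begin{tabular}{l|c|l|c}
\hline
Notation(s)&Section&Notation(s)&Section\\\hline
$S_d,\ R(V)$&\ref{s:rel}&$\tau,\ \theta_d,\ T_d,\ Q(\mu)$&\ref{s:braid}\\
$q_\mu,\ \tq_{\mu\nu},\ \fn_\Pi,\ R_\Pi$&\ref{s:diag}&$H$&\ref{s:transport}\\
$P,\ K,\ N_\alpha,\ c_{\alpha\beta},\ U_\Pi$&\ref{s:refl}&$\Gamma,\ \alpha^\vee$&\ref{s:cartan}\\
$E_1,\ E_2,\ E_3$&\ref{s:main}&$\beta_k,\ q_k,\ r_k,\ N_k,\ G,\ M_k$&\ref{s:two}\\\hline
\end{tabular}
\end{center}

\begin{thebibliography}{DKKT}
\bibitem[And]{And} N. Andruskiewitsch, \emph{About finite dimensional Hopf algebras}, Contemp. Math. 294 (2002), 1--57.
\bibitem[AHS]{AHS} N. Andruskiewitsch, I. Heckenberger, H.-J. Schneider, \emph{The Nichols algebra of a semisimple Yetter--Drinfeld module}, Amer. J. Math. 132 (2010), 1493--1547.
\bibitem[An1]{An1} I. Angiono, \emph{A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems}, J. Eur. Math. Soc. 17 (2015), 2643--2671.
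\bibitem[An2]{An2} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013), 189--251.
\bibitem[An3]{An3} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups 21 (2016), 1--33.
\bibitem[CE]{CE} H. Cartan, S. Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.
\bibitem[Cu]{Cu} M. Cuntz, \emph{On subsequences of quiddity cycles and Nichols algebras}, arXiv:1610.02243.
\bibitem[DKKT]{DKKT} G. Duchamp, A. Klyachko, D. Krob, J.-Y. Thibon, \emph{Noncommutative symmetric functions III}, Discrete Math. Theor. Comput. Sci. 1 (1997), 159--216.
\bibitem[F1]{F1} X. Fang, \emph{On defining ideals and differential algebras of Nichols algebras}, arXiv:1104.0973.
\bibitem[F2]{F2} X. Fang, \emph{Non-symmetrizable quantum groups: defining ideals and specialization}, arXiv:1303.5994.
\bibitem[H1]{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006), 175--188.
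\bibitem[H2]{H2} I. Heckenberger, \emph{Classification of arithmetic root systems of rank 3}, arXiv:math/0509145.
\bibitem[H3]{H3} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. 220 (2009), 59--124.
\bibitem[H4]{H4} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra 323 (2010), 2130--2182.
\bibitem[HS]{HS} I. Heckenberger, H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.
\bibitem[HZ]{HZ} I. Heckenberger, Y. Zheng, \emph{A characterization of Nichols algebras of diagonal type which are free algebras}, arXiv:1806.05903.
\bibitem[Ma]{Ma} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.
\bibitem[Ni]{Ni} W. D. Nichols, \emph{Bialgebras of type one}, Comm. Algebra 6 (1978), 1521--1552.
\bibitem[Ro]{Ro} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. 133 (1998), 399--416.
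\bibitem[Sc]{Sc} P. Schauenburg, \emph{A characterization of the Borel-like subalgebras of quantum enveloping algebras}, Comm. Algebra 24 (1996), 2811--2823.
\end{thebibliography}

\end{document}
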